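\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,booktabs,array}
\usepackage[textwidth=158mm,textheight=243mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Sh}{\mathsf H}
\newcommand{\W}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}

\title{Vector balancing in convex order by paired windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Ercan's theorem on Koml\'os signing laws. A single law has bounded discrepancy at every outcome, is dominated in convex order by independent Gaussian blocks, and satisfies two entropy bounds. Every constant is matched or improved, and the radius drops from $6.8383231851485$ to $6.837$.

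The new step exchanges the endpoints of concentric windows before rearranging. The slack it creates, together with a convexity argument for the cosine density, removes all computer certificates. The remaining arithmetic fits on one page.
\end{abstract}
\maketitle

\section{Introduction}
The Koml\'os theorem provides one balanced signing of a family of unit vectors. Ercan~\cite{E} proved that the balanced signings carry a probability law which has large entropy and which every convex cost prefers to a Gaussian. His constants come from a computer-assisted optimization. We reach them by a different rearrangement, which leaves room for elementary estimates.

Write $U\cx V$ if $\E\Phi(U)\le\E\Phi(V)$ for all finite convex functions $\Phi$. Shannon entropy, in natural logarithms, is denoted by $\Sh$. A random vector $\sigma$ is symmetric if $-\sigma$ has the same law.

\begin{theorem}[Balanced signing laws in joint convex order]\label{thm:main}
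Let $m,n\ge1$, and let the columns $a_1,\dots,a_n$ of $A\in\R^{m\times n}$ satisfy $\|a_j\|_2\le1$. Some symmetric random vector $\sigma\in\{-1,1\}^n$ satisfies all of the following:
\begin{gather}
 \|A\sigma\|_\infty<6.837\qquad\text{at every outcome},\label{eq:hard}\\
 (A\sigma,\sigma)\cx(G,H),\qquad G\sim N(0,6.5I_m),\quad H\sim N(0,3.2I_n),\quad G\perp H,\label{eq:joint}\\
 \Sh(\sigma)\ge0.207\,n,\qquad \Sh(\sigma)\ge n\log2-0.9723\,\|A\|_F^2.\label{eq:entropy}
\end{gather}
\end{theorem}

This contains \cite[Theorem~1.1]{E}. That theorem has radius $6.8383231851485$, variances $6.5$ and $3.23$, and entropy constants $\log1.22946=0.20657\ldots$ and $0.973141$. Adding independent Gaussian noise raises $3.2$ to $3.23$. We do not treat the refinements in~\cite{E} that go beyond its Theorem~1.1, such as the column-dependent radius.

\medskip
\noindent\textit{Reading route.}
Section~\ref{sec:rounding} constructs a signing law dominated by a bounded product reference. Section~\ref{sec:law} deduces Theorem~\ref{thm:main} from it. Appendix~\ref{app:numbers} proves the four numerical inequalities used along the way. No result from discrepancy theory is assumed.

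\subsection{The mechanism and its slack}
An interval of length two inside the window $[-3,3]$ contains a sign. The proofs in \cite{GFL,AS,E} attach this window to each column and rearrange a density in it. They succeed when the level intervals have mean length at least two. Ercan shows that, for references chosen before the column directions, this criterion fails at radius $6.8383231851$ \cite[Section~2.3]{E}. His constant is therefore within $10^{-10}$ of the limit of the method.

We use many windows at once and record the window together with the length. It is enough that every interval of the \emph{mean} length inside the \emph{mean} window contains a sign. Start from concentric windows $[-b,b]$, with $b$ ranging over an interval. The number of windows that meet a given interval in length at least $L$ depends on the left endpoints and the right endpoints separately, as long as each window has width at least $L$. We may thus join the outermost left endpoints to the innermost right endpoints. This keeps the distribution of lengths and gives all windows used at length $L$ the same width. Wide windows no longer collect extra mass, so the mean window shrinks.

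\subsection{Relation to previous work}
Recovering signs backward through convex sets goes back to Banaszczyk~\cite{B}. Guo--Fang--Lu~\cite{GFL} proved the Koml\'os conjecture with constant $3\sqrt{2\pi}$. They introduced the lifted rearrangement and used the cosine density of Smirnov--Vershynin~\cite{SV}. Karingula--Lovett~\cite{KL} gave an elementary proof with constant $36$; see also Hollom~\cite{H}. We use their idea of keeping the added coordinates and preserving their means, and their argument that overlaps increase. Akbas--Sra~\cite{AS} reached $6.9013$ by comparing unweighted cosine overlaps with Gaussian ones. Inequality~\eqref{eq:affinity} is a case of their estimate. These results concern a single signing.

From Ercan~\cite{E} we take the simultaneous shear of all columns, a nonuniform weight on the window, the Gaussian mixture form of the cosine likelihood, and the passage from single costs to one law. Section~\ref{sec:law} is a shortened form of his deductions. It rests on the classical crossing criterion~\cite{KN} and on the replica argument of Akbas--Sra~\cite{ASb}. The three new steps are the following.

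\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.16\textwidth}>{\raggedright\arraybackslash}p{.40\textwidth}>{\raggedright\arraybackslash}p{.36\textwidth}@{}}
\toprule
Task & In \cite{E} & Here\\\midrule
The radius & A fixed window, a degree-ten log-density and a certified integral with margin $6\cdot10^{-15}$ & Paired windows and three seven-term sums (Lemma~\ref{lem:windows})\\
Convex costs & An epigraph lift, a vertical section estimate and a limit & A Hardy--Littlewood inequality and Jensen (Lemma~\ref{lem:rearrange})\\
Weighted overlap & A Fourier formula and a minorant certified on $7939$ rectangles & Convexity in the Hellinger affinity (Lemma~\ref{lem:cosine})\\
\bottomrule
\end{tabular}
\end{center}

\section{Paired windows and a bounded reference}\label{sec:rounding}
We rearrange a density and a concave payoff by the same operation, one column at a time. The expected payoff can only increase. Jensen's inequality is applied once, after the last column, and the signs are then read off in reverse order.

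It is convenient to give the signs size $\delta$. Put
\[
 \delta=0.15317,\qquad b_1=0.4,\qquad b_2=0.518,
\]
and
\[
 f(y)=\prod_{i=1}^m\frac3\pi\cos^2\!\Big(\frac{3y_i}2\Big)\ind_{\{|y_i|\le\pi/3\}},\qquad
 h(t)=e^{-3t^2/2},\qquad
 \omega(t)=\int_{b_1}^{b_2}\ind_{\{|t|\le b\}}\,db.
\]
Let $Z=\int h\omega$. Let $X$ have density $f$, and let $T=(T_1,\dots,T_n)$ be independent of $X$, with independent coordinates of density $h\omega/Z$. We write $\varphi$ for the standard normal density and $Q$ for its upper tail.

\begin{theorem}[Rounding below a product reference]\label{thm:reference}
For $A$ as in Theorem~\ref{thm:main}, some symmetric sign law satisfies $\delta(A\sigma,\sigma)\cx(X,T)$.
\end{theorem}

\subsection{Pairing the endpoints}
A \emph{rod} is a triple $w=(p,p',L)$ with $0\le L\le p'-p$. It represents a segment of length $L$ that may slide in the window $[p,p']$. The rods form a convex set $\W\subset\R^3$. A rod \emph{fits} in a closed interval $I$ if $I\cap[p,p']$ contains a segment of length $L$.

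\begin{lemma}[Paired windows]\label{lem:windows}
There is a finite measure $\kappa$ on $\W$, invariant under the reflection $(p,p',L)\mapsto(-p',-p,L)$, with the following properties. Its rods satisfy $[p,p']\subset[-b_2,b_2]$ and
\begin{equation}\label{eq:width}
 \frac{p'-p}2=\frac{b_1+b_2}2+\frac{(L-2b_1)_+}4.
\end{equation}
For every closed interval $I$ and every $x\ge0$,
\begin{equation}\label{eq:count}
 \kappa\{w:\ w\text{ fits in }I,\ L\ge x\}
 =\int\omega\big(|u|+\tfrac x2\big)\,\ind_I\big(u-\tfrac x2\big)\ind_I\big(u+\tfrac x2\big)\,du.
\end{equation}
\end{lemma}
\begin{proof}
For $0<L\le2b_2$ put $b_L=\max\{b_1,L/2\}$. For $b\in[b_L,b_2]$ put $b'=b_L+b_2-b$. Let $\kappa$ be the image of $db\,dL$ under $(b,L)\mapsto(-b,b',L)$. The reflection exchanges $b$ and $b'$, so it preserves $\kappa$. The identity $b+b'=b_L+b_2$ is \eqref{eq:width}.

We may assume $I=[c,c']$. Fix $L\le c'-c$, since longer rods do not fit. The rod $(-b,b',L)$ fits exactly when $c'\ge L-b$ and $c\le b'-L$. If both conditions failed, we would have $c'-c<2L-b-b'\le L$. The indicator of fitting is therefore
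\[
 \ind_{\{c'\ge L-b\}}+\ind_{\{c\le b'-L\}}-1.
\]
Its integral over $b\in[b_L,b_2]$ is unchanged when $b'$ is replaced by $b$. Hence that integral is the measure of the set of $b\in[b_1,b_2]$ with $|I\cap[-b,b]|\ge L$. Integrating over $L\ge x$ gives
\[
 \int_{b_1}^{b_2}\big(|I\cap[-b,b]|-x\big)_+\,db.
\]
The integrand is the measure of the set of $u$ with $u\pm x/2\in I$ and $|u|+x/2\le b$. Fubini's theorem proves \eqref{eq:count}.
\end{proof}

\subsection{Rearranging a density and a payoff}
For a continuous function $F$ on $\R$, define a function on $\W$ by
\begin{equation}\label{eq:S}
 SF(p,p',L)=\max_{p\le s\le p'-L}\min\{F(s),F(s+L)\}.
\end{equation}
Suppose that $F$ is quasi-concave, so its superlevel sets are intervals. Then $SF(w)\ge\xi$ exactly when $w$ fits in $\{F\ge\xi\}$.

When $F$ has further variables, $S$ acts with those variables fixed. It preserves continuity. It also preserves joint concavity and joint quasi-concavity in all variables, including $w$. Indeed, both properties survive affine substitution, minima, and partial maximization over a convex set.

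The last inequality below is the analogue for $S$ of the Hardy--Littlewood rearrangement inequality \cite[Chapter~X]{HLP}.

\begin{lemma}[Lengths, overlaps and payoffs]\label{lem:rearrange}
Let $F,F',\Gamma$ be continuous and quasi-concave on $\R$, with $F,F'\ge0$. For $x\ge0$,
\begin{align}
 \int_{\{L\ge x\}}SF\,d\kappa&=\int\omega\big(|u|+\tfrac x2\big)\min\big\{F\big(u-\tfrac x2\big),F\big(u+\tfrac x2\big)\big\}\,du,\label{eq:length}\\
 \int\min\{SF,SF'\}\,d\kappa&\ge\int\min\{F,F'\}\,\omega\,dt,\label{eq:overlap}\\
 \int SF\cdot S\Gamma\,d\kappa&\ge\int F\,\Gamma\,\omega\,dt.\label{eq:HL}
\end{align}
In particular, $x=0$ shows that $S$ preserves mass: $\int SF\,d\kappa=\int F\omega\,dt$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq:count} over the superlevel sets of $F$ gives \eqref{eq:length}. The pointwise bound $\min\{SF,SF'\}\ge S\min\{F,F'\}$ then gives \eqref{eq:overlap}.

Adding a constant to $\Gamma$ changes both sides of \eqref{eq:HL} equally, so assume $\Gamma\ge0$ on $[-b_2,b_2]$. For $\xi,\xi'>0$ put $I=\{F\ge\xi\}\cap\{\Gamma\ge\xi'\}$. Every rod that fits in $I$ has $SF\ge\xi$ and $S\Gamma\ge\xi'$. These rods have measure $\int_I\omega$. Integrate over $\xi$ and $\xi'$.
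\end{proof}

\subsection{The weighted cosine overlap}
By \eqref{eq:length}, long rods come from overlaps of translates. For $v\in\R^m$ and $s<t$, put
\[
 o_v(s,t)=\int\min\{h(s)f(y+sv),h(t)f(y+tv)\}\,dy.
\]
Its Gaussian counterpart is $g(s,t)=h(s)Q(2t-s)+h(t)Q(t-2s)$. We need to compare the two only after averaging over the midpoint of $s$ and $t$. Define
\[
 \Pi(x)=\frac1Z\int\omega\big(|u|+\tfrac x2\big)\,g\big(u-\tfrac x2,u+\tfrac x2\big)\,du.
\]

\begin{lemma}[Averaged Gaussian comparison]\label{lem:cosine}
If $\|v\|_2\le1$ and $x>0$, then
\[
 \frac1Z\int\omega\big(|u|+\tfrac x2\big)\,o_v\big(u-\tfrac x2,u+\tfrac x2\big)\,du\ge\Pi(x).
\]
\end{lemma}
\begin{proof}
Both sides vanish for $x>2b_2$, so assume $x\le2b_2<\pi/3$. Let $\nu$ be the image of the measure $\sqrt{f(y)f(y+xv)}\,dy$ under $\ell=\frac12\log(f(y)/f(y+xv))$. The identity $\min\{\alpha,\alpha'\}=\sqrt{\alpha\alpha'}\,e^{-|\log(\alpha/\alpha')|/2}$ gives
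\begin{equation}\label{eq:hellinger}
 o_v\big(u-\tfrac x2,u+\tfrac x2\big)=h\big(\tfrac x2\big)h(u)\int e^{-|\beta+\ell|}\,\nu(d\ell),\qquad\beta=\tfrac32xu.
\end{equation}

\emph{The measure $\nu$ is a Gaussian mixture.}
It is the convolution of the corresponding measures for the $m$ coordinates. In the angle $\psi=3y_i/2$, coordinate $i$ has density $\frac2\pi\cos^2\psi$ and is shifted by $\theta=\theta_i=\frac32x|v_i|<\pi/2$. A zero shift contributes the unit mass at zero. For $\theta>0$, put $c_\pm=\cos(\psi\pm\theta/2)$ and $\ell=\log(c_-/c_+)$ on $|\psi|<(\pi-\theta)/2$. Then
\[
 \frac{d\ell}{d\psi}=\frac{\sin\theta}{c_+c_-},\qquad
 \cosh\ell-\cos\theta=\frac{\sin^2\theta}{2c_+c_-}.
\]
The image of $\frac2\pi c_+c_-\,d\psi$ thus has density proportional to $(\cosh\ell-\cos\theta)^{-2}$. Apply Euler's sine product to $\cosh\ell-\cos\theta=2|\sin((\theta+i\ell)/2)|^2$. The density is then proportional to
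\[
 \prod_{k\in\mathbb Z}\Big(1+\frac{\ell^2}{(\theta+2\pi k)^2}\Big)^{-2}
 =\E\exp\Big(-\ell^2\sum_{k\in\mathbb Z}\frac{Y_k}{(\theta+2\pi k)^2}\Big),
\]
where the $Y_k$ are independent with density $ye^{-y}$ on $(0,\infty)$. This is a mixture of centered Gaussians, and convolution preserves that class. Hence
\[
 \nu=\int e^{-r^2/2}\,N(0,r^2)\,\eta(dr)
\]
for a positive measure $\eta$ on $[0,\infty)$. Its mass is $\int e^\ell\,d\nu\le\int f=1$. We make $\eta$ a probability measure by placing the remaining mass at $r=\infty$.

\emph{The mass of $\nu$.}
Coordinate $i$ contributes the factor $J(\theta_i)$, where
\[
 J(\theta)=\frac2\pi\int c_+c_-\,d\psi=\frac{\sin\theta+(\pi-\theta)\cos\theta}\pi.
\]
The even power series of $1-\theta\cot\theta$ has nonnegative coefficients, vanishes at $0$, and equals one at $\pi/2$. So $1-\theta\cot\theta\le4\theta^2/\pi^2\le\theta/(\pi-\theta)$ on $(0,\pi/2]$. Consequently
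\[
 \pi(J'+\theta J)=\sin\theta\,\big[\theta-(\pi-\theta)(1-\theta\cot\theta)\big]\ge0,
\]
and $J(\theta)\ge e^{-\theta^2/2}$. With $r_0=3x/2$ we obtain
\begin{equation}\label{eq:affinity}
 \int e^{-r^2/2}\,\eta(dr)=\nu(\R)=\prod_iJ(\theta_i)\ge e^{-r_0^2/2}.
\end{equation}

\emph{Convexity.}
For a standard normal variable $\zeta$, put $\mathcal R(r,\beta)=e^{-r^2/2}\,\E e^{-|\beta+r\zeta|}$ and $\mathcal R(\infty,\beta)=0$. Completing the square, and then differentiating in $r$, gives
\begin{equation}\label{eq:risk}
 \mathcal R(r,\beta)=e^\beta Q\Big(r+\frac\beta r\Big)+e^{-\beta}Q\Big(r-\frac\beta r\Big)
 =2\int_r^\infty\varphi(\rho)\,e^{-\beta^2/(2\rho^2)}\,d\rho.
\end{equation}
The integral in \eqref{eq:hellinger} equals $\int\mathcal R(r,\beta)\,\eta(dr)$, while
\begin{equation}\label{eq:g}
 g\big(u-\tfrac x2,u+\tfrac x2\big)=h\big(\tfrac x2\big)h(u)\,\mathcal R(r_0,\beta).
\end{equation}
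For $K>0$, the last formula in \eqref{eq:risk} yields
\[
 \int_{-K}^K\mathcal R(r,\beta)\,d\beta=2\int_r^\infty\Prb(\rho|\zeta|\le K)\,\rho e^{-\rho^2/2}\,d\rho.
\]
As a function of $z=e^{-r^2/2}\in[0,1]$, this has derivative $2\Prb(r|\zeta|\le K)$. The derivative is nonnegative and increases with $z$. Jensen's inequality and \eqref{eq:affinity} therefore give
\[
 \int\!\int_{-K}^K\mathcal R(r,\beta)\,d\beta\,\eta(dr)\ge\int_{-K}^K\mathcal R(r_0,\beta)\,d\beta.
\]
The weight $\omega(|u|+x/2)h(u)$ is a nonincreasing function of $|\beta|$. It is thus a positive mixture of indicators of intervals $[-K,K]$, and the lemma follows.
\end{proof}

\subsection{The mean rods and recovery of signs}
Appendix~\ref{app:numbers} proves
\begin{equation}\label{eq:numbers1}
 \Lambda:=\int_0^\infty\Pi(x)\,dx>0.30636,\qquad
 \Theta:=\frac14\int_{2b_1}^\infty\Pi(x)\,dx<0.00051.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reference}]
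Fix a finite convex function $\Phi$ on $\R^m\times\R^n$. Put
\[
 F_0(y,t)=Z^{-n}f(y+At)\prod_jh(t_j),\qquad\Gamma_0(y,t)=-\Phi(y+At,t).
\]
The function $F_0$ is continuous and log-concave. It is a probability density for the measure $dy\prod_j\omega(t_j)\,dt_j$, and $\int F_0\Gamma_0=-\E\Phi(X,T)$.

For $j=1,\dots,n$, obtain $F_j$ and $\Gamma_j$ by applying $S$ to $F_{j-1}$ and $\Gamma_{j-1}$ in the variable $t_j$. This replaces $t_j$ by a rod $w_j=(p_j,p_j',L_j)$, and the measure $\omega(t_j)\,dt_j$ by $\kappa(dw_j)$. Each $\Gamma_j$ is concave. Each $F_j$ is quasi-concave and defines a compactly supported probability law. By \eqref{eq:HL},
\[
 \int F_n\Gamma_n\ge-\E\Phi(X,T).
\]
The function $F_0$ is even, and $S$ commutes with reflection. The law defined by $F_n$ is therefore invariant under simultaneous reflection of $y$ and all rods. Its mean has the form $(0,\bar w_1,\dots,\bar w_n)$, with $\bar w_j=(-\bar b_j,\bar b_j,\bar L_j)$. Jensen's inequality gives
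\begin{equation}\label{eq:jensen}
 \Gamma_n(0,\bar w_1,\dots,\bar w_n)\ge-\E\Phi(X,T).
\end{equation}

\emph{The mean rods.}
Fix $j$. For $i<j$, let $O_i(s,t)$ be the integral of $\min\{F_i|_{t_j=s},F_i|_{t_j=t}\}$ over all other variables. Translating $y$ shows that $O_0=o_{a_j}/Z$, and \eqref{eq:overlap} gives $O_{j-1}\ge\dots\ge O_0$. The steps after $j$ preserve mass, so they do not change the law of $w_j$. Equation~\eqref{eq:length} and Lemma~\ref{lem:cosine} now give $\Prb(L_j\ge x)\ge\Pi(x)$. Hence $\bar L_j\ge\Lambda>2\delta$. By \eqref{eq:width},
\[
 \bar b_j-\bar L_j=\frac{b_1+b_2}2-\int_0^\infty\Big(1-\frac14\ind_{\{x>2b_1\}}\Big)\Prb(L_j\ge x)\,dx
 \le0.459-\Lambda+\Theta<\delta.
\]
Consider a segment of length $\bar L_j$ in $[-\bar b_j,\bar b_j]$. It starts before $\delta$, ends after $-\delta$, and is longer than $2\delta$. So it contains $\delta$ or $-\delta$.

\emph{The signs.}
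Choose a segment attaining the maximum \eqref{eq:S} that defines $\Gamma_n(0,\bar w_1,\dots,\bar w_n)$. It contains $\delta\sigma_n$ for some sign $\sigma_n$. By concavity,
\[
 \Gamma_{n-1}(0,\bar w_1,\dots,\bar w_{n-1},\delta\sigma_n)\ge\Gamma_n(0,\bar w_1,\dots,\bar w_n).
\]
Repeat this for $j=n-1,\dots,1$. With \eqref{eq:jensen}, we obtain a signing such that
\begin{equation}\label{eq:onecost}
 \Phi(\delta A\sigma,\delta\sigma)=-\Gamma_0(0,\delta\sigma)\le\E\Phi(X,T).
\end{equation}

\emph{One law.}
As $\Phi$ varies, the vectors $\big(\Phi(\delta A\sigma,\delta\sigma)-\E\Phi(X,T)\big)_{\sigma\in\{-1,1\}^n}$ form a convex cone. By \eqref{eq:onecost}, this cone misses the open positive orthant. Separation gives a probability vector whose inner product with every element of the cone is nonpositive. This is a sign law with the required comparison. Since $(X,T)$ is symmetric, we may average the law with its reflection.
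\end{proof}

\section{The joint law: Gaussian comparison and entropy}\label{sec:law}
The support of $X$ gives the radius. The other conclusions need two numbers, computed in Appendix~\ref{app:numbers}:
\begin{equation}\label{eq:numbers2}
 \E|T_1|<0.2184,\qquad 3.2\,\delta-\E\log\cosh(3.2\,T_1)>0.207.
\end{equation}

\subsection{Two consequences of the reference}
\begin{lemma}[Gaussian blocks]\label{lem:gauss}
With $G,H$ as in \eqref{eq:joint}, we have $\delta^{-1}(X,T)\cx(G,H)$.
\end{lemma}
\begin{proof}
Let $U$ be $X_1$ or $T_1$, with density $q$. For $t>0$ in the interior of its support, $(\log q)'(t)/t$ equals
\[
 -\frac{3\tan(3t/2)}t\qquad\text{or}\qquad-3-\frac{\ind_{\{t>b_1\}}}{t(b_2-t)}.
\]
Both are nonincreasing, since $b_1>b_2/2$. Thus $\log q$ is concave in $t^2$. Let $U'$ be a centered Gaussian with density $q'$ and $\E|U'|\ge\E|U|$. Then $\{t>0:q(t)>q'(t)\}$ is a bounded interval.

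Let $\Phi$ be even and convex, and let $c+c't$ be its chord over that interval. Then $c'\ge0$, and $(\Phi(t)-c-c'|t|)(q'(t)-q(t))\ge0$ everywhere. Integration gives
\[
 \E\Phi(U')-\E\Phi(U)\ge c'(\E|U'|-\E|U|)\ge0.
\]
By symmetry, even tests suffice. So $U\cx U'$ whenever $U'$ has variance at least $\frac\pi2(\E|U|)^2$.

Now $\E|X_1|=\frac\pi6-\frac2{3\pi}<0.3114$, and
\[
 \tfrac\pi2(0.3114/\delta)^2<6.5,\qquad\tfrac\pi2(0.2184/\delta)^2<3.2.
\]
Replace the independent coordinates by Gaussians one at a time.
\end{proof}

\begin{lemma}[Entropy from one convex test]\label{lem:entropy}
If $\sigma\in\{-1,1\}^n$ and $\delta\sigma\cx T$, then $\Sh(\sigma)\ge0.207\,n$.
\end{lemma}
\begin{proof}
Let $\mu$ be the law of $\sigma$. The function $\Phi(t)=\log\sum_s\mu(s)e^{3.2\langle t,s\rangle}$ is convex. Keeping only the term $s=\sigma$ gives $\E\Phi(\delta\sigma)\ge3.2\,\delta n-\Sh(\sigma)$. Given the magnitudes $|T_j|$, the signs of the $T_j$ are independent and fair. Jensen's inequality over these signs gives $\E\Phi(T)\le n\,\E\log\cosh(3.2\,T_1)$. Apply \eqref{eq:numbers2}.
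\end{proof}

\subsection{Replicas of short columns}
The entropy deficit in Lemma~\ref{lem:entropy} is paid once per sign. Several copies of a short column can share one sign, and so share its deficit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that no column is zero. Put $r_j=\lfloor\|a_j\|_2^{-2}\rfloor$, so that
\begin{equation}\label{eq:blocks}
 r_j\|a_j\|_2^2\le1,\qquad1/r_j\le\min\{1,2\|a_j\|_2^2\}.
\end{equation}
Let $k$ be a common multiple of the $r_j$. For each $j$, divide $\{1,\dots,k\}$ into blocks of size $r_j$. There are $n'=k\sum_j1/r_j$ pairs consisting of a column and one of its blocks. Let $\tau\in\{-1,1\}^{n'}$ assign a sign to each pair. For a mask $\xi\in\{-1,1\}^{k\times n}$, define signings $\sigma^1,\dots,\sigma^k$ by
\[
 \sigma^i_j=\xi_{ij}\,\tau_{(j,D)},\qquad D\text{ the block of column $j$ that contains }i.
\]
The linear map $A_\xi:\tau\mapsto(A\sigma^1,\dots,A\sigma^k)$ has squared column norms $r_j\|a_j\|_2^2\le1$.

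Choose $\xi$ uniformly. Given $\xi$, draw $\tau$ from the law of Theorem~\ref{thm:reference} for $A_\xi$. Finally, put $\sigma=\sigma^i$ for an independent uniform index $i$. This vector is symmetric.

Fix $\xi$ and $i$. The pair $(A\sigma^i,\sigma^i)$ is obtained from $(A_\xi\tau,\tau)$ by keeping one block of $m$ rows and $n$ distinct coordinates of $\tau$, the latter with sign changes. This linear map sends the reference of $A_\xi$ to a copy of $(X,T)$. Averaging over $\xi$ and $i$ gives
\[
 \delta(A\sigma,\sigma)\cx(X,T).
\]
Lemma~\ref{lem:gauss} now proves \eqref{eq:joint}. The distance to $[-\pi/3,\pi/3]^m$ is convex and vanishes at $X$. Hence every outcome has $\|A\sigma\|_\infty\le\pi/(3\delta)<6.837$, which is \eqref{eq:hard}.

The signings $\sigma^1,\dots,\sigma^k$ and $\tau$ together determine $\xi$. Lemma~\ref{lem:entropy}, applied given $\xi$, and the subadditivity and concavity of entropy yield
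\[
 kn\log2+0.207\,n'\le\Sh(\xi,\tau)\le\sum_{i=1}^k\Sh(\sigma^i)+\Sh(\tau)\le k\,\Sh(\sigma)+n'\log2.
\]
Therefore
\[
 n\log2-\Sh(\sigma)\le(\log2-0.207)\sum_j1/r_j.
\]
Since $2(\log2-0.207)<0.9723$, both bounds in \eqref{eq:entropy} follow from \eqref{eq:blocks}.

Zero columns receive independent fair signs, which add no entropy deficit. A fair sign is the conditional mean of an $N(0,\pi/2)$ variable given its sign. As $\pi/2<3.2$, the comparison \eqref{eq:joint} persists.
\end{proof}

\appendix
\section{The numerical constants}\label{app:numbers}
This appendix proves \eqref{eq:numbers1} and \eqref{eq:numbers2}. Put $I_k=\int_{b_1}^{b_2}b^k\,db=(0.518^{k+1}-0.4^{k+1})/(k+1)$.

\subsection{The series}
We have $Z=2M_0$ and $\E|T_1|^k=M_k/M_0$, where
\[
 M_k=\int_{b_1}^{b_2}\!\int_0^bt^kh(t)\,dt\,db=\sum_{j\ge0}\frac{(-3/2)^j}{j!\,(k+2j+1)}\,I_{k+2j+1}.
\]
Next, $Z\Lambda=\int_{b_1}^{b_2}\iint_{-b<s<t<b}g(s,t)\,ds\,dt\,db$. The two terms of $g$ contribute equally, by the substitution $(s,t)\mapsto(-t,-s)$. Also
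\[
 2\int_{-b}^tQ(t-2s)\,ds=\int_{-t}^{t+2b}Q(y)\,dy
 =t+b-\varphi(0)\int_{|t|}^{t+2b}\!\int_0^ye^{-r^2/2}\,dr\,dy.
\]
Hence $\Lambda=(B-\varphi(0)V)/M_0$, with
\begin{align*}
 B&=\int_{b_1}^{b_2}b\int_0^bh(t)\,dt\,db=\sum_{j\ge0}\frac{(-3/2)^j}{j!\,(2j+1)}\,I_{2j+2},\\
 V&=\frac12\int_{b_1}^{b_2}\!\int_{-b}^b\int_{|t|}^{t+2b}\!\int_0^ye^{-(3t^2+r^2)/2}\,dr\,dy\,dt\,db
   =\sum_{j\ge0}(-1)^j\gamma_j\,I_{2j+3}.
\end{align*}
Expanding the exponential gives
\[
 \gamma_j=\sum_{\substack{i\ge0,\ k\ge1\\i+k=j+1}}\frac{(3/2)^i}{i!\,2^{k+1}k!\,(2k-1)}\int_{-1}^1\big((2+u)^{2k}-u^{2k}\big)u^{2i}\,du.
\]
The values $\gamma_0,\dots,\gamma_3$ are $2,\ 2,\ \frac{26}{15},\ \frac{86}{63}$. To five decimals, $\gamma_4,\gamma_5,\gamma_6$ are $0.99175$, $0.66397$, $0.40857$.

Each series integrates the Taylor series of $e^{-z}$, with $z\ge0$, against a positive measure. Six terms therefore give a lower bound and seven give an upper bound. The table lists the absolute values of the terms in units of $10^{-9}$, each within one unit.

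\begin{center}\small
\begin{tabular}{@{}lrrrrrrrl@{}}
\toprule
$j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & Alternating sum\\\midrule
$M_0$ & 54162000 & 5799721 & 570852 & 45485 & 3014 & 171 & 8 & in $(48890480,48890510)$\\
$B$ & 24997277 & 2705484 & 268994 & 21634 & 1446 & 83 & 4 & $>22540500$\\
$V$ & 23198884 & 5074243 & 981136 & 175556 & 29458 & 4622 & 675 & $<18955740$\\
$M_1$ & 12498639 & 2029113 & 224162 & 18930 & 1301 & 76 & 4 & $<10676000$\\
$M_2$ & 3866481 & 761136 & 90971 & 8038 & 570 & 34 & 2 & $<3188825$\\
$M_4$ & 507424 & 121294 & 16076 & 1519 & 113 & 7 & 0 & $>400785$\\
$M_6$ & 80863 & 21434 & 3038 & 301 & 23 & 1 & 0 & $<62200$\\
\bottomrule
\end{tabular}
\end{center}

Since $\varphi(0)<0.398943$, the table gives $\Lambda>0.30636$ and $\E|T_1|<0.2184$.

\subsection{The long rods}
For $x\ge2b_1$, equations \eqref{eq:risk} and \eqref{eq:g} give
\[
 g\big(u-\tfrac x2,u+\tfrac x2\big)\le2h\big(\tfrac x2\big)Q\big(\tfrac{3x}2\big)\le2e^{-0.24}Q(1.2)<0.182.
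\]
In the same range, $\int\omega(|u|+x/2)\,du=(b_2-x/2)_+^2$. Thus
\[
 \Theta\le\frac{0.182\,(b_2-b_1)^3}{12M_0}<0.00051.
\]

\subsection{The entropy constant}
The product formula for $\cosh$ reads $\cosh\sqrt y=\prod_{k\ge0}(1+\epsilon_ky)$, where $\epsilon_k=\pi^{-2}(k+\frac12)^{-2}$ and $\sum_k\epsilon_k=\frac12$. It shows that
\[
 \chi(y)=\frac{y/2-\log\cosh\sqrt y}{y^2}=\sum_k\epsilon_k^2\int_0^1\frac{s\,ds}{1+s\epsilon_ky}
\]
is convex and decreasing for $y>0$. For $Y=(3.2\,T_1)^2$, the table gives $\E Y<0.6679$, $\E Y^2>0.8595$ and $\E Y^3/\E Y^2<1.6$. Moreover $\cosh\sqrt{1.6}<1.91253$, so $\chi(1.6)>0.0592$. Jensen's inequality for the law of $Y$ weighted by $Y^2$ yields
\[
 \E\log\cosh(3.2\,T_1)=\tfrac12\E Y-\E[Y^2\chi(Y)]<0.33395-0.8595\cdot0.0592<0.2831.
\]
Since $3.2\,\delta=0.490144$, this completes the proof of \eqref{eq:numbers2}.

\end{document}
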